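\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\s}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[The remaining cases of the Cecil--Ryan conjecture]
{Compact Dupin Hypersurfaces in the Remaining Cases of the Cecil--Ryan Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cecil and Ryan conjectured that every compact proper Dupin hypersurface of a sphere is Lie equivalent to an isoparametric one. This is true for $g\le3$ distinct principal curvatures. The counterexamples found in 1989 leave three cases undecided: $g=6$ with multiplicity $2$, and $g=4$ with multiplicities $(2,2)$ or $(4,5)$. We construct explicit counterexamples in all three. It follows that an isoparametric hypersurface has a nontrivial Dupin deformation if and only if $g\ge 4$. When all multiplicities equal $2$, we also classify the proper Dupin hypersurfaces close to the isoparametric one.
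\end{abstract}

\maketitle

\section{Introduction}

A hypersurface of $\s^n$ is \emph{proper Dupin} if the number $g$ of its distinct principal curvatures is constant and each of them is constant along its own principal foliation. The basic examples are the isoparametric hypersurfaces, whose principal curvatures are constant. Further examples are their images under Lie sphere transformations. Throughout the paper, hypersurfaces are compact, connected and embedded unless stated otherwise.

The two classes obey the same numerical restrictions. M\"unzner~\cite{munzner} proved that $g\in\{1,2,3,4,6\}$ for isoparametric hypersurfaces, and Thorbergsson~\cite{thor} extended this to proper Dupin hypersurfaces. The possible multiplicities also coincide~\cite{abresch,GH,stolz}. For $g=6$, they are all equal to some $m\in\{1,2\}$. For $g=4$, they alternate between two numbers $(m_1,m_2)$. This pair is either that of a Ferus--Karcher--M\"unzner (FKM) example~\cite{FKM}, or one of the exceptional pairs $(2,2)$ and $(4,5)$.

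In 1985, Cecil and Ryan~\cite[p.~184]{CR85} conjectured that every proper Dupin hypersurface is Lie equivalent to an isoparametric one. This is trivial for $g=1$. It was proved for $g=2$ in~\cite{CR78}, and for $g=3$ by Miyaoka~\cite{miyaoka3}. Two constructions of 1989 showed that it fails in general. Pinkall and Thorbergsson~\cite{PT} deformed the FKM examples. Miyaoka and Ozawa~\cite{MO} took preimages under the Hopf map $\s^7\to\s^4$, obtaining examples with $g=4$ and FKM multiplicities, and examples with $(g,m)=(6,1)$. To our knowledge, these are the only counterexamples in the literature; see the recent accounts~\cite{cecil25,cecil26}. They leave the conjecture undecided in the cases
\[
(g,m)=(6,2),\qquad (g,m_1,m_2)=(4,2,2),\qquad (g,m_1,m_2)=(4,4,5).
\]

In this paper, we settle all three cases. Let $M_0$ be isoparametric. By a \emph{nontrivial Dupin deformation} of $M_0$, we mean a smooth family $M_s$, $|s|<\delta$, of proper Dupin hypersurfaces with the multiplicities of $M_0$, such that:
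\begin{itemize}
\item no $M_s$ with $s\ne0$ is Lie equivalent to an isoparametric hypersurface;
\item the $M_s$ represent uncountably many Lie equivalence classes.
\end{itemize}

\begin{restatable}{theorem}{thmsix}\label{thm-six}
For $m\in\{1,2\}$, every homogeneous isoparametric hypersurface of $\s^{6m+1}$ with six principal curvatures has a nontrivial Dupin deformation $M_s$. For $m=1$ and $s\ne0$, the hypersurface $M_s$ is not Lie equivalent to any Miyaoka--Ozawa example.
\end{restatable}

The hypersurfaces $M_s$ are cut out by the determinant of an explicit Hermitian $7\times7$ matrix. For four principal curvatures we use an explicit quartic, and the result is the following.

\begin{restatable}{theorem}{thmfour}\label{thm-four}
Every isoparametric hypersurface with four principal curvatures of multiplicities $(2,2)$ or $(4,5)$ has a nontrivial Dupin deformation. Consequently, an isoparametric hypersurface of a sphere has a nontrivial Dupin deformation if and only if $g\in\{4,6\}$.
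\end{restatable}

Thus the Cecil--Ryan conjecture fails for every admissible set of multiplicities with $g\ge4$. Our third result says that, when all multiplicities equal $2$, there are no other examples near the isoparametric one.

\begin{restatable}{theorem}{thmlocal}\label{thm-local}
Let $M_0$ be a principal adjoint orbit of $G_2$ in $\s^{13}$, or of $Sp(2)$ in $\s^9$, and let $M_s$ be its deformation constructed in Theorem~\ref{thm-six} or~\ref{thm-four}. Then every proper Dupin hypersurface sufficiently $C^3$-close to $M_0$ is Lie equivalent to $M_s$ for some $s\ge0$.
\end{restatable}

Theorem~\ref{thm-local} is local in the space of hypersurfaces. We do not obtain a global classification in any of the three cases.

One step of our argument resembles an idea of de Lima and Pipoli~\cite{dLP}. For isoparametric hypersurfaces in products of space forms, they write the Jacobian $D(r)$ of the parallel map as an exponential polynomial. They then draw rigidity from two facts: its frequencies lie in a finite set, and it does not depend on the base point. For a Dupin hypersurface, the second fact is lost, but the first has an analogue. We work with an exponential polynomial $D(p,r)$ which vanishes at every focal distance and has only $g+1$ frequencies. This bounds the number of principal curvatures by $g$, and the Dupin condition then follows from one differentiation. The construction is thereby reduced to deforming the Cartan--M\"unzner polynomial within the solutions of an eikonal equation.

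Section~\ref{sec-prelim} fixes the notation and recalls the facts we need. Section~\ref{sec-null} develops the criterion just described. Theorems~\ref{thm-six}, \ref{thm-four} and~\ref{thm-local} are proved in Sections~\ref{sec-six}, \ref{sec-four} and~\ref{sec-local}, respectively.

\section{Preliminaries}\label{sec-prelim}

\subsection{Lie sphere geometry}
A general reference is~\cite{CR15}. On $\R^{n+1,2}=\R^{n+1}\oplus\R^2$, consider the form
\[
\la z,z\ra=|x|^2-|\tau|^2,\qquad z=(x,\tau),\quad \tau=(\tau_1,\tau_2).
\]
Put $\tau(t)=(\cos t,\sin t)$ and fix $t_0\in\R$. Given a hypersurface $M\subset\s^n$ with unit normal $\xi$, set
\[
\gamma_p(r)=\cos r\,p+\sin r\,\xi(p),\qquad z(p,r)=\bigl(\gamma_p(r),\tau(t_0+r)\bigr).
\]
For each $p$, the vectors $z(p,r)$ span a null $2$-plane. The set of these planes is the \emph{Legendre lift} of $M$. Two hypersurfaces are \emph{Lie equivalent} if their lifts correspond under an element of $O(n+1,2)$. This notion does not depend on $t_0$.

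Write the distinct principal curvatures as $\cot\theta_j$, where $0<\theta_1<\dots<\theta_g<\pi$, and put $\theta_{j+g}=\theta_j+\pi$. The points $[z(p,\theta_j)]$ are the curvature spheres. Lie equivalences preserve them, and hence preserve their cross-ratios, which are Miyaoka's Lie curvatures~\cite{miyaokaLie}. For $g\ge4$, we use the cross-ratios
\[
\Psi_j=\frac{\sin(\theta_{j+1}-\theta_j)\,\sin(\theta_{j+3}-\theta_{j+2})}
{\sin(\theta_{j+2}-\theta_j)\,\sin(\theta_{j+3}-\theta_{j+1})}.
\]
A Lie equivalence preserves the cyclic sequence $(\Psi_j)$ at corresponding points, up to a shift and a reversal of the indices.

\subsection{Isoparametric hypersurfaces}
By~\cite{munzner}, an isoparametric hypersurface satisfies $\theta_{j+1}-\theta_j=\pi/g$. Hence
\begin{equation}\label{eq-psi0}
\Psi_j\equiv\frac{\sin^2(\pi/g)}{\sin^2(2\pi/g)}.
\end{equation}
Moreover, it has the form $F^{-1}(\cos gt_0)\cap\s^n$ with $0<t_0<\pi/g$. Here the \emph{Cartan--M\"unzner polynomial} $F$ is homogeneous of degree $g$ and satisfies
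\begin{equation}\label{eq-CM}
|\nabla F|^2=g^2|x|^{2g-2},\qquad \Delta F=c\,|x|^{g-2},\qquad c=\tfrac12g^2(m_2-m_1).
\end{equation}
Conversely, a homogeneous polynomial of degree $g$ solving the first two equations, with $c\ne\pm g(n-1)$, is the Cartan--M\"unzner polynomial of a family with $g$ principal curvatures.

We also recall the classification. For $g=4$, every isoparametric family is of FKM type, or is one of two homogeneous families, with multiplicities $(2,2)$ and $(4,5)$~\cite{CCJ,immervoll,chi}. These two pairs do not occur among the FKM examples. For $g=6$, there are exactly two families~\cite{DN,miyaoka6} (see also~\cite{QT}). They consist of the principal adjoint orbits of $G_2$ and the principal isotropy orbits of $G_2/SO(4)$.

\section{Hypersurfaces defined by null polynomials}\label{sec-null}

\begin{definition}
A homogeneous polynomial $P$ on $\R^{n+1,2}$ is \emph{null} on an open set $\Omega$ if
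\[
\la\nabla P,\nabla P\ra=|\nabla_xP|^2-|\nabla_\tau P|^2=0
\]
at every $z\in\Omega$ with $P(z)=\la z,z\ra=0$.
\end{definition}

We associate with $P$ the function $f(x,t)=P(x,\tau(t))$ on $\s^n\times\R$, and write $\nabla f$ for its gradient along $\s^n$. At a zero of $f$, Euler's identity shows that the radial derivatives of $P$ in $x$ and in $\tau$ are opposite. So, at such a point, the null condition reads
\begin{equation}\label{eq-eikonal}
|\nabla f|^2=f_t^2.
\end{equation}

\begin{lemma}\label{lem-D}
Let $P$ have degree $g$, and let $M=\{x\in\s^n: f(x,t_0)=0\}$ be nonempty. Assume that $f_t\neq0$ on $M\times\{t_0\}$, and that $P$ is null near $M\times\{\tau(t_0)\}$. Then $M$ is a possibly disconnected hypersurface, and it has a unit normal $\xi$ for which the following hold.
\begin{itemize}
\item[\rm(i)] The Legendre lift of $M$ is the set of all null planes on which $P$ vanishes.
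\item[\rm(ii)] The function $D(p,r):=f_t(\gamma_p(r),t_0+r)$ has the form
\[
D(p,r)=\sum_{j=0}^g d_j(p)\,e^{\mathrm i(g-2j)r},\qquad D(p,0)\ne0.
\]
\item[\rm(iii)] If $X$ is a principal direction at $p$ with principal curvature $\cot\theta$, then $D(p,\theta)=0$, and the derivative of $D(\cdot,\theta)$ along $X$ vanishes.
\end{itemize}
In particular, $M$ has at most $g$ distinct principal curvatures at each point. If it has exactly $g$ everywhere, then it is proper Dupin.
\end{lemma}

\begin{proof}
Near $M\times\{t_0\}$, the zero set of $f$ is a graph $t=u(x)$, on which $\nabla f=-f_t\nabla u$. By~\eqref{eq-eikonal}, $|\nabla u|=1$. So $M=u^{-1}(t_0)$ is a hypersurface with unit normal $\xi=\nabla u$, and the integral curves of $\nabla u$ are the geodesics $\gamma_p$. Thus, for small $r$,
\begin{equation}\label{eq-along}
f(\gamma_p(r),t_0+r)=0,\qquad \nabla f(\gamma_p(r),t_0+r)=-D(p,r)\,\gamma_p'(r).
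\end{equation}
Both identities are analytic in $r$, so they hold for all $r$.

By the first identity, $P$ vanishes on the lift of $M$. Conversely, every null plane is spanned by vectors $(p,\tau(t_0))$ and $(\eta,\tau'(t_0))$, with $p$ and $\eta$ orthonormal. If $P$ vanishes on this plane, then $p\in M$ and $du(\eta)=1$. Hence $\eta=\xi(p)$, which proves (i).

The function $D(p,r)$ is the value at $z(p,r)$ of $\tau_1P_{\tau_2}-\tau_2P_{\tau_1}$, a homogeneous polynomial of degree $g$. Since $z(p,r)$ is linear in $(\cos r,\sin r)$, we get (ii).

For $X$ as in (iii), the derivatives of $p\mapsto\gamma_p(r)$ and $p\mapsto\gamma_p'(r)$ along $X$ are
\[
\frac{\sin(\theta-r)}{\sin\theta}\,X\qquad\text{and}\qquad-\frac{\cos(\theta-r)}{\sin\theta}\,X.
\]
Differentiating the second identity in~\eqref{eq-along} along $X$, with $r=\theta$ fixed, gives
\[
0=-X\bigl(D(\cdot,\theta)\bigr)\,\gamma_p'(\theta)+\frac{D(p,\theta)}{\sin\theta}\,X.
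\]
As $X\perp\gamma_p'(\theta)$, this proves (iii).

By (ii), $D(p,\cdot)$ has at most $g$ zeros in $[0,\pi)$, counted with multiplicity. This bounds the number of principal curvatures. If there are $g$ of them everywhere, then the $\theta_j$ are simple zeros of $D$, and so they are smooth functions. Differentiate $D(p,\theta_j(p))=0$ along a principal direction $X$ of $\cot\theta_j$. By (iii), we obtain $D_r(p,\theta_j)\,X(\theta_j)=0$. Therefore $X(\theta_j)=0$.
\end{proof}

\begin{proposition}\label{prop-criterion}
Let $g\in\{4,6\}$, and let $P_s$ be a smooth family of homogeneous polynomials of degree $g$, with associated functions $f_s$. Assume that:
\begin{itemize}
\item[\rm(a)] each $P_s$ is null on $\{\tau_1\ne0\}$;
\item[\rm(b)] $f_0=c_0(\cos gt-F(x))$, where $c_0\ne0$ and $F$ is a Cartan--M\"unzner polynomial;
\item[\rm(c)] on some unit speed great circle $x(\varphi)$, and for some constants $c_s\neq0$,
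\[
f_s(x(\varphi),t)=c_s\prod_{j=1}^{g}\Bigl(\cos\bigl(\varphi-\tfrac{2\pi j}{g}\bigr)-\cos\bigl(t-(-1)^js\bigr)\Bigr).
\]
\end{itemize}
Fix $t_0\in(0,\pi/g)$. Then, for small $|s|$, the sets $M_s=\{x\in\s^n:f_s(x,t_0)=0\}$ form a nontrivial Dupin deformation of $M_0=F^{-1}(\cos gt_0)\cap\s^n$. Moreover, at some point of $M_s$, the $\Psi_j$ take alternately the two values
\begin{equation}\label{eq-psis}
\frac{\sin^2(\pi/g\pm s)}{\sin^2(2\pi/g)}.
\end{equation}
\end{proposition}

\begin{proof}
By (b), zero is a regular value of $f_0(\cdot,t_0)$, and $\partial_tf_0\ne0$ at $t_0$. So, for small $|s|$, the set $M_s$ is a normal graph over $M_0$ depending smoothly on $s$, and Lemma~\ref{lem-D} applies to it.

By continuity, the principal curvatures of $M_s$ form $g$ separated clusters around those of $M_0$. By the lemma, each cluster consists of a single value. Hence $M_s$ is proper Dupin, with the multiplicities of $M_0$.

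Put $\varphi_j=2\pi j/g$ and $s_j=(-1)^js$. The $j$-th factor in (c) equals
\[
-2\sin\frac{\varphi-t-\varphi_j+s_j}{2}\,\sin\frac{\varphi+t-\varphi_j-s_j}{2}.
\]
Thus $f_s$ vanishes on the line $\varphi-t=\varphi_g-s_g$. By Lemma~\ref{lem-D}(i), this line is $r\mapsto(\gamma_p(r),t_0+r)$ for some $p\in M_s$. Along it, the first sines are constant, one of them is zero, and $\varphi+t=2r+2r_0$ for a constant $r_0$. Therefore
\[
D(p,r)=C\prod_{j=1}^g\sin\Bigl(r+r_0-\frac{\varphi_j+s_j}{2}\Bigr),
\]
where $C\ne0$ because $D(p,0)\ne0$. The gaps between consecutive zeros of $D(p,\cdot)$ are alternately $\pi/g+s$ and $\pi/g-s$. These zeros are the $\theta_j(p)$, so we obtain~\eqref{eq-psis}.

Finally, $\max_j\max_{M_s}\Psi_j$ is a Lie invariant and is continuous in $s$. It equals the value~\eqref{eq-psi0} at $s=0$, and it is strictly larger for small $s\ne0$. So the deformation is nontrivial.
\end{proof}

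\begin{example}\label{ex-FKM}
The criterion gives a short proof of the result of Pinkall and Thorbergsson~\cite{PT} that the FKM families can be deformed. Let $\Gamma_0,\dots,\Gamma_m$ be the symmetric Clifford system of such a family, and put $u_i=\la\Gamma_ix,x\ra$. Then $F=2\sum u_i^2-|x|^4$ is a Cartan--M\"unzner polynomial of the family~\cite{FKM}. Set
\[
P_s=\Bigl(\frac{u_0-2\tau_1\tau_2\sin2s}{\cos2s}\Bigr)^2+\sum_{i=1}^mu_i^2-(\tau_1^2-\tau_2^2)^2.
\]
Where $|x|=|\tau|$, the quadratic forms being squared have mutually orthogonal gradients. These gradients have square norm $4|x|^2$, except for the last one, which has square norm $-4|x|^2$. Hence $\la\nabla P_s,\nabla P_s\ra=16|x|^2P_s$ there, which gives (a). Condition (b) holds with $c_0=-1/2$.

For (c), choose unit vectors $e_\pm$ with $\Gamma_0e_\pm=\pm e_\pm$ and $e_-\perp\Gamma_ie_+$ for $i\ge1$. On $x(\varphi)=\cos\varphi\,e_++\sin\varphi\,e_-$, one has
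\[
\cos^2(2s)\,f_s=\bigl(\cos2\varphi-\cos(2t-2s)\bigr)\bigl(\cos2\varphi+\cos(2t+2s)\bigr),
\]
which is of the required form.
\end{example}

\section{Proof of Theorem~\ref{thm-six}}\label{sec-six}

Let $\R^{14}$ be the space of pairs $x=(Y,v)$, where $Y$ is a traceless Hermitian $3\times3$ matrix and $v\in\C^3$. We give it the norm
\[
|x|^2=\tr Y^2+2|v|^2.
\]
For $|s|<\pi/6$, put
\[
k=\sqrt{2/3}\,\cos s,\qquad \epsilon=\sqrt{2/3}\,\sin s,\qquad \kappa=\sqrt{2k^2-1}.
\]
We denote by $\cdot$ and $\times$ the complex bilinear dot and cross products of $\C^3$. For $z=(Y,v,\tau)$, define an operator $B_s(z)$ on $\C^7=\C^3\oplus\C^3\oplus\C$ by
\begin{equation}\label{eq-B}
B_s(z)\begin{pmatrix}\psi_1\\ \psi_2\\ \psi_0\end{pmatrix}
=\begin{pmatrix}
(Y+\epsilon\tau_2)\psi_1+\kappa\,\bar v\times\psi_2+k\psi_0\,v\\
-(\bar Y+\epsilon\tau_2)\psi_2-\kappa\,v\times\psi_1-k\psi_0\,\bar v\\
k(\bar v\cdot\psi_1-v\cdot\psi_2)
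\end{pmatrix}.
\end{equation}
This operator is Hermitian. It is also skew-symmetric for the complex quadratic form $2\psi_1\cdot\psi_2+\psi_0^2$. In particular, $\det(\lambda+B_s)$ is an odd polynomial in $\lambda$. Hence
\[
H_s(z):=k\tau_1+B_s(z),\qquad P_s:=\frac{\det H_s}{k\tau_1}
\]
defines a real homogeneous polynomial $P_s$ of degree $6$.

\begin{lemma}\label{lem-null6}
The polynomial $P_s$ is null on $\{\tau_1\ne0\}$.
\end{lemma}

\begin{proof}
Let $P_s(z)=0$ and $\tau_1\ne0$. At $z$, the gradients of $P_s$ and $\det H_s$ are proportional. If $\dim\ker H_s(z)\ge2$, they vanish.

Otherwise, let $\psi$ span the kernel. Then the differential of $\det H_s$ at $z$ is a multiple of the linear form $z'\mapsto\psi^*H_s(z')\psi$. We have to show that this form is a null covector.

Since $\psi$ is an eigenvector of the skew-symmetric operator $B_s(z)$ with eigenvalue $-k\tau_1\ne0$, it is isotropic:
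\begin{equation}\label{eq-isotropic}
2\psi_1\cdot\psi_2=-\psi_0^2.
\end{equation}
Put $a=|\psi_1|^2$, $b=|\psi_2|^2$ and $c=|\psi_0|^2$. From~\eqref{eq-B},
\[
\psi^*H_s\psi=\tr(YZ)+2\operatorname{Re}(\bar v\cdot w)+k(a+b+c)\,\tau_1+\epsilon(a-b)\,\tau_2,
\]
where $Z$ is the traceless part of $\psi_1\psi_1^*-\bar\psi_2\psi_2^{\top}$, and
\[
w=\kappa\,\psi_2\times\bar\psi_1+k(\bar\psi_0\psi_1-\psi_0\bar\psi_2).
\]
The two summands of $w$ are Hermitian-orthogonal. Using~\eqref{eq-isotropic}, we find
\[
\tr Z^2=a^2+b^2-\frac{c^2}2-\frac{(a-b)^2}3,\qquad
|w|^2=\kappa^2\Bigl(ab-\frac{c^2}4\Bigr)+k^2c\,(a+b+c).
\]
The square norm of our covector is
\[
\tr Z^2+2|w|^2-k^2(a+b+c)^2-\epsilon^2(a-b)^2.
\]
Substituting $\kappa^2=2k^2-1$ and $\epsilon^2=\frac23-k^2$ turns this into
\begin{multline*}
\bigl[a^2+b^2-2ab-(a-b)^2\bigr]\\
+k^2\bigl[4ab+(a-b)^2-c^2+2c(a+b+c)-(a+b+c)^2\bigr].
\end{multline*}
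Both brackets vanish.
\end{proof}

We now restate Theorem~\ref{thm-six} and prove it.

\thmsix*

\begin{proof}
\emph{Case 1: $m=2$.} We check the hypotheses of Proposition~\ref{prop-criterion}. Condition (a) is Lemma~\ref{lem-null6}.

Let $x(\varphi)$ be the great circle on which $v=0$ and $Y$ is diagonal, with entries $-\sqrt{2/3}\,\cos(\varphi-2\pi i/3)$, $i=1,2,3$. On this circle $H_s$ is diagonal. Since $k\tau_1\pm\epsilon\tau_2=\sqrt{2/3}\,\cos(t\mp s)$, we obtain
\begin{multline*}
f_s(x(\varphi),t)=\Bigl(\frac23\Bigr)^3\prod_{i=1}^3
\Bigl(\cos(t-s)-\cos\bigl(\varphi-\tfrac{2\pi i}3\bigr)\Bigr)\\
\times\Bigl(\cos(t+s)-\cos\bigl(\varphi-\tfrac{2\pi i}3-\pi\bigr)\Bigr).
\end{multline*}
This is (c).

For $s=0$, we have $\epsilon=0$ and $k=\sqrt2\,\kappa$. The operators $B_0(x)$ are then the Hermitian elements in the standard model of $\g_2^{\C}\subset\mathfrak{so}(7,\C)$; cf.~\cite[\S19.3]{humphreys}. Moreover, $|x|^2=\frac12\tr B_0(x)^2$. So $\R^{14}$ is the adjoint representation of the compact group $G_2$, and $P_0$ is invariant.

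The circle $x(\varphi)$ lies in a Cartan subalgebra, and so it meets every orbit in $\s^{13}$. On it, the formula above reduces to $f_0=(\cos6t-\cos6\varphi)/108$. The invariant function on $\s^{13}$ which extends $\cos 6\varphi$ is the Cartan--M\"unzner polynomial of the adjoint orbits. This gives (b), and the proposition applies.

\medskip\noindent
\emph{Case 2: $m=1$.} Complex conjugation of $(Y,v)$ is an isometry of $\R^{14}$. It replaces $H_s$ by $\bar H_s$, and so it preserves $P_s$. Its fixed space is the $\R^8$ on which $Y$ and $v$ are real. Along $\R^{8,2}$, the gradient of $P_s$ is therefore tangent to $\R^{8,2}$. Hence the restriction of $P_s$ is null on $\{\tau_1\ne0\}$.

The operators $B_0(x)$, $x\in\R^8$, are the symmetric elements of the split real form of $\g_2^\C$. Thus $\R^8$ is the isotropy representation of $G_2/SO(4)$, and $x(\varphi)$ lies in a maximal abelian subspace. Conditions (b) and (c) follow as in Case~1.

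It remains to compare $M_s$ with the Miyaoka--Ozawa examples. Under the Hopf map $\s^7\to\s^4$, a principal curvature $\cot\theta$ lifts to the two principal curvatures $\cot(\theta/2)$ and $\cot((\theta+\pi)/2)$; see~\cite{MO,cecil25}. So their examples with $g=6$ satisfy $\theta_{j+3}=\theta_j+\pi/2$. Consequently, they satisfy $\Psi_{j+3}=\Psi_j$ for all $j$ at every point. This property is Lie invariant, and by~\eqref{eq-psis} it fails on $M_s$ for small $s\ne0$.
\end{proof}

\section{Proof of Theorem~\ref{thm-four}}\label{sec-four}

We treat the two pairs of multiplicities together. Write
\[
\R^{n+1}=E_1\oplus E_2\oplus\mathcal S,\qquad x=(y_1,y_2,v),
\]
where $E_1$ and $E_2$ are copies of subspaces of $\R^6$. The inner product $\la y_1,y_2\ra$ is taken in $\R^6$. We use an operator $S=S(y_1,y_2)$ on $\mathcal S$, bilinear in $(y_1,y_2)$, which is chosen as follows.

\begin{itemize}
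\item[(A)] For $n=9$, let $E_1$ and $E_2$ be the two summands of $\R^6=\operatorname{Im}\HH\oplus\operatorname{Im}\HH$. Let $\mathcal S=\HH$ and $Sv=-y_1vy_2$. In this case $\la y_1,y_2\ra=0$.
\item[(B)] For $n=19$, let $E_1=E_2=\R^6$ and $\mathcal S=\R^8$. Take anticommuting orthogonal complex structures $J_1,\dots,J_7$ on $\R^8$, and put $J_y=\sum_{i\le6}y^iJ_i$. Let $S=J_7\bigl(J_{y_1}J_{y_2}+\la y_1,y_2\ra\bigr)$.
\end{itemize}

\begin{lemma}\label{lem-S}
In both cases, $S$ is symmetric and traceless, and
\[
S^2=|y_1|^2|y_2|^2-\la y_1,y_2\ra^2.
\]
Furthermore, for each $v\ne0$, there is a skew-symmetric isometry $I$ of $\R^6$ such that $IE_1=E_2$ and $\la Sv,v\ra=|v|^2\la Iy_1,y_2\ra$.
\end{lemma}

\begin{proof}
In both cases, $S$ is a product of two commuting skew-symmetric operators whose squares are scalar. This gives its symmetry and the formula for $S^2$.

In case (A), $S$ is traceless because $y_1$ and $y_2$ are imaginary. Also, $\la Sv,v\ra=\la\bar vy_1v,y_2\ra$. We set $Iy_1=\bar vy_1v/|v|^2\in E_2$ and extend $I$ by skew-symmetry.

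In case (B), $S$ is traceless because it anticommutes with $J_{y_1}$. The vectors $v,J_1v,\dots,J_7v$ form an orthogonal basis of $\R^8$, and $J_7J_yv$ is orthogonal to $v$ and $J_7v$. Hence $J_7J_yv=-J_{Iy}v$ for an isometry $I$ of $\R^6$. It follows that
\[
\la Sv,v\ra=-\la J_{y_2}v,J_7J_{y_1}v\ra=|v|^2\la Iy_1,y_2\ra.
\]
Since $S$ is alternating in $(y_1,y_2)$, the isometry $I$ is skew-symmetric.
\end{proof}

Now put
\[
k=\cos2s,\qquad a=\tau_1\cos s+\tau_2\sin s,\qquad b=\tau_1\cos s-\tau_2\sin s,
\]
and define
\begin{multline}\label{eq-quartic}
P_s=(|y_1|^2-a^2)(|y_2|^2-b^2)-k^2\la y_1,y_2\ra^2\\
+\frac{k^2}4|v|^4-k\bigl(ab|v|^2+\la Sv,v\ra\bigr).
\end{multline}

\begin{lemma}\label{lem-null4}
The polynomial $P=P_s$ satisfies
\begin{multline}\label{eq-identity}
\tfrac14\la\nabla P,\nabla P\ra=\bigl(|y_1|^2+|y_2|^2+k^2|v|^2-a^2-b^2-2kab\bigr)P\\
-k^2(1-k^2)\la y_1,y_2\ra^2\la z,z\ra.
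\end{multline}
In particular, it is null everywhere.
\end{lemma}

\begin{proof}
By continuity, we may assume that $v\ne0$. Set
\[
\alpha=|y_1|^2-a^2,\quad \beta=|y_2|^2-b^2,\quad c=\la y_1,y_2\ra,\quad
\mu=\tfrac k2|v|^2,\quad \omega=\la Iy_1,y_2\ra.
\]
Then $P=\alpha\beta-k^2c^2+\mu^2-2\mu(ab+\omega)$, and
\begin{align*}
\tfrac12\nabla_{y_1}P&=\beta y_1-k^2c\,y_2+\mu Iy_2,&\tfrac12P_a&=-(\beta a+\mu b),\\
\tfrac12\nabla_{y_2}P&=\alpha y_2-k^2c\,y_1-\mu Iy_1,&\tfrac12P_b&=-(\alpha b+\mu a),\\
\tfrac12\nabla_vP&=k\bigl((\mu-ab)v-Sv\bigr).
\end{align*}
Note that $|\nabla_\tau P|^2=P_a^2+P_b^2+2kP_aP_b$. Expanding the squares gives
\begin{align}
\tfrac14\bigl(|\nabla_{y_1}P|^2-P_a^2\bigr)&=\beta P+k^2c^2\bigl(k^2|y_2|^2-\beta\bigr),\label{eq-1}\\
\tfrac14\bigl(|\nabla_{y_2}P|^2-P_b^2\bigr)&=\alpha P+k^2c^2\bigl(k^2|y_1|^2-\alpha\bigr).\label{eq-2}
\end{align}
By Lemma~\ref{lem-S}, $S^2=(\alpha+a^2)(\beta+b^2)-c^2$. Therefore
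\begin{align}
\tfrac14\bigl(|\nabla_vP|^2-2kP_aP_b\bigr)
&=2k\mu\bigl[(\mu-ab)^2-2(\mu-ab)\omega+S^2\bigr]\nonumber\\
&\qquad-2k(\beta a+\mu b)(\alpha b+\mu a)\nonumber\\
&=2k\mu\bigl[P+(k^2-1)c^2+2ab(ab+\omega)\bigr]-2kab(\alpha\beta+\mu^2)\nonumber\\
&=2k(\mu-ab)P+k^2c^2\bigl((k^2-1)|v|^2-2kab\bigr).\label{eq-3}
\end{align}
In the sum of~\eqref{eq-1}, \eqref{eq-2} and~\eqref{eq-3}, the coefficient of $P$ is the one in~\eqref{eq-identity}. The coefficient of $k^2c^2$ is
\[
(k^2-1)|x|^2+a^2+b^2-2kab.
\]
Since $a^2+b^2-2kab=(1-k^2)|\tau|^2$, this equals $-(1-k^2)\la z,z\ra$.
\end{proof}

With these lemmas in hand, we return to Theorem~\ref{thm-four}.

\thmfour*

\begin{proof}
We check the hypotheses of Proposition~\ref{prop-criterion} for the polynomials~\eqref{eq-quartic}. Condition (a) is Lemma~\ref{lem-null4}.

Choose unit vectors $e_i\in E_i$ with $\la e_1,e_2\ra=0$. On the great circle $x(\varphi)=(\cos\varphi\,e_1,\sin\varphi\,e_2,0)$, we have
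\[
f_s=\bigl(\cos^2\varphi-\cos^2(t-s)\bigr)\bigl(\sin^2\varphi-\cos^2(t+s)\bigr).
\]
This is (c).

For $s=0$, we have $P_0=\tau_1^4-|x|^2\tau_1^2+q(x)$, where
\[
q=|y_1|^2|y_2|^2-\la y_1,y_2\ra^2+\tfrac14|v|^4-\la Sv,v\ra.
\]
Thus $f_0=(\cos4t-F)/8$, with $F=|x|^4-8q$. Taking $s=0$ and $\tau=0$ in~\eqref{eq-identity} gives $|\nabla q|^2=4|x|^2q$, and so $|\nabla F|^2=16|x|^6$.

The term $\la Sv,v\ra$ is harmonic, because $S$ is bilinear and traceless. Hence $\Delta q=6|x|^2$ in case (A), and $\Delta q=10|x|^2$ in case (B). Accordingly, $\Delta F=0$ in case (A), and $\Delta F=8|x|^2$ in case (B). By~\eqref{eq-CM} and $2(m_1+m_2)=n-1$, the function $F$ is a Cartan--M\"unzner polynomial with multiplicities $(2,2)$ and $(4,5)$, respectively. This gives (b). There is only one isoparametric family for each of these pairs, so the first assertion follows.

By the classification recalled in Section~\ref{sec-prelim}, any other isoparametric hypersurface with $g\in\{4,6\}$ is covered by Example~\ref{ex-FKM} or by Theorem~\ref{thm-six}. For $g\le3$, there is no nontrivial Dupin deformation, by~\cite{CR78,miyaoka3}.
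\end{proof}

\begin{remark}\label{rem-sp2}
In case (A), identify $\R^{10}$ with $\mathfrak{sp}(2)$ through
\[
x=\begin{pmatrix}y_1&v/\sqrt2\\-\bar v/\sqrt2&y_2\end{pmatrix}.
\]
Then $|x|^2=-\operatorname{Re}\tr x^2$, and $q(x)$ is the determinant of $x$ as a complex $4\times4$ matrix. So $P_0$ is $Sp(2)$-invariant, and $M_0$ is a principal adjoint orbit. Each $P_s$ is invariant under the stabilizer $Sp(1)\times Sp(1)$ of $J=\operatorname{diag}(1,-1)$. Moreover,
\[
\partial_sP_s|_{s=0}=2\tau_1\tau_2\bigl(|y_1|^2-|y_2|^2\bigr)=-2\tau_1\tau_2\operatorname{Re}\tr(x^2J).
\]
\end{remark}

\section{Proof of Theorem~\ref{thm-local}}\label{sec-local}

Let $G$ be $G_2$ or $Sp(2)$, with Lie algebra $\g=\R^{n+1}$, maximal torus $T$ and Weyl group $W$. Then $M_0\cong G/T$. Its principal distributions $E_\alpha$ have rank $2$ and are indexed by the positive roots. The leaves of $E_\alpha$ are the translates of the orbit of the root subgroup $SU(2)_\alpha$. They are round $2$-spheres, totally geodesic in $M_0$.

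Let $U$ be the irreducible real representation of $G$ of dimension $7$ or $5$, respectively. Recall that $\Lambda^2\g=\g\oplus\g'$, where $\g'$ is irreducible of dimension $77$ or $35$, respectively.

We describe the hypersurfaces near $M_0$ as normal graphs of functions $\phi$ on $M_0$. Consider the linear operator
\[
\mathcal L\phi=\bigl(\text{traceless part of }\Hess\phi|_{E_\alpha}\bigr)_{\alpha>0}.
\]
Its symbol is injective, because the traceless part of $\eta\otimes\eta$ is nonzero for every real $\eta\neq0$ in a plane. Hence $\mathcal H:=\ker\mathcal L$ is a finite-dimensional $G$-module of smooth functions. We write $\pi_{\mathcal H}$ for the $L^2$-projection onto it.

\begin{lemma}\label{lem-unique}
Fix $\nu\in(0,1)$. Let $\phi_1$ and $\phi_2$ be sufficiently small in $C^{2,\nu}$, and assume that their graphs are proper Dupin. If $\pi_{\mathcal H}\phi_1=\pi_{\mathcal H}\phi_2$, then $\phi_1=\phi_2$. Moreover, the initial velocity of any smooth family of proper Dupin graphs starting at $M_0$ lies in $\mathcal H$.
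\end{lemma}

\begin{proof}
Let $A_\phi$ be the shape operator of the graph of $\phi$, viewed on $TM_0$. Let $\Pi_\alpha(\phi)$ be its spectral projection for the pair of eigenvalues close to the principal curvature of $E_\alpha$. Set
\[
\mathcal D(\phi)=\Bigl(\Pi_\alpha(0)\,\Pi_\alpha(\phi)\Bigl(A_\phi-\tfrac12\tr\bigl(\Pi_\alpha(\phi)A_\phi\bigr)\Bigr)\Pi_\alpha(0)\Bigr)_{\alpha>0}.
\]
This is a smooth function of the $2$-jet of $\phi$, so $\mathcal D$ is a $C^1$ map from a neighborhood of $0$ in $C^{2,\nu}$ to $C^{0,\nu}$. The first variation of the shape operator is $\Hess\phi+\phi(A_0^2+1)$. Hence $\mathcal D'(0)=\mathcal L$.

By~\cite{thor}, the sum of the $\mathbb Z_2$-Betti numbers of a proper Dupin hypersurface is twice the number of its principal curvatures. So a proper Dupin graph has as many principal curvatures as $M_0$. For small $\phi$, each of them is then double, and $\mathcal D(\phi)=0$. This gives the last assertion.

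Put $\phi=\phi_1-\phi_2$. Since $\phi\perp\mathcal H$, the Schauder estimate for operators with injective symbol gives $\|\phi\|_{2,\nu}\le C\|\mathcal L\phi\|_{0,\nu}$. On the other hand, $\mathcal D(\phi_1)=\mathcal D(\phi_2)=0$ implies that
\[
\|\mathcal L\phi\|_{0,\nu}\le\frac1{2C}\|\phi\|_{2,\nu}
\]
when $\phi_1$ and $\phi_2$ are small enough. Therefore $\phi=0$.
\end{proof}

The next computation uses the relation between the Casimir operator and the action of $W$ on zero weight spaces, familiar from the theory of small representations~\cite{broer}.

\begin{lemma}\label{lem-kernel}
The module $\mathcal H$ is isomorphic to a submodule of $\R\oplus U\oplus\g\oplus\g\oplus\g'$.
\end{lemma}

\begin{proof}
On a round $2$-sphere, the functions whose Hessian is a multiple of the metric are the sums of harmonics of degrees $0$ and $1$. So, by the Peter--Weyl theorem, an irreducible representation $V$ occurs in $\mathcal H\otimes\C$ with multiplicity $\dim V_0$. Here $V_0$ is the space of $T$-fixed vectors of $V$ which have only components of spin $0$ and $1$ under every $SU(2)_\alpha$. This space is $W$-invariant.

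On a $T$-fixed vector of spin $j$, the reflection $s_\alpha$ acts by $(-1)^j$, and the roots $\pm\alpha$ contribute $|\alpha|^2j(j+1)$ to the Casimir operator. For $j\in\{0,1\}$, we have $j(j+1)=1-(-1)^j$. Thus, if $V$ has highest weight $\lambda$, then
\begin{equation}\label{eq-casimir}
(\lambda,\lambda+2\rho)=\sum_{\alpha>0}|\alpha|^2(1-s_\alpha)\qquad\text{on }V_0.
\end{equation}
The sum of the short reflections and the sum of the long reflections are central in the group algebra of $W$. Each acts by $\pm g/2$ on a one-dimensional representation, and by $0$ on an irreducible two-dimensional one.

\medskip\noindent
\emph{Case 1: $G=G_2$.} Normalize so that $|\alpha|^2\in\{2,6\}$. The right-hand side of~\eqref{eq-casimir} has eigenvalues in $\{0,12,24,36,48\}$, and $48$ occurs only for the sign representation. For $\lambda=a\omega_1+b\omega_2$, the left-hand side is
\[
2a^2+6ab+6b^2+10a+18b.
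\]
Its values up to $48$ are $0,12,24,28,42,48$, each attained once. The values $0,12,24,48$ belong to $\R,U,\g,\g'$.

\medskip\noindent
\emph{Case 2: $G=Sp(2)$.} Normalize so that $|\alpha|^2\in\{1,2\}$. The right-hand side has eigenvalues in $\{0,4,6,8,12\}$, and $12$ occurs only for the sign representation. A representation with nonzero $T$-fixed vectors has an integral $SO(5)$-highest weight $\lambda_1\ge\lambda_2\ge0$. The left-hand side is then
\[
\lambda_1(\lambda_1+3)+\lambda_2(\lambda_2+1).
\]
Its values up to $12$ are $0,4,6,10,12$, each attained once. The values $0,4,6,12$ belong to $\R,U,\g,\g'$.

\medskip
The zero weight spaces of $\R$, $U$ and $\g$ have dimensions $1$, $1$ and $2$. For $V=\g'_\C$, we have shown that $W$ acts on $V_0$ by the sign. The zero weight space of $\Lambda^2\g_\C$ is spanned by the line $\Lambda^2\mathfrak t_\C$ and by the vectors $e_\alpha\wedge e_{-\alpha}$. In both root systems, every root $\alpha$ is orthogonal to some root $\beta$, and $s_\beta$ fixes $e_\alpha\wedge e_{-\alpha}$. So a vector transforming by the sign has no component along any $e_\alpha\wedge e_{-\alpha}$. Hence $\dim V_0\le1$.
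\end{proof}

It remains to prove our last theorem, whose statement we repeat.

\thmlocal*

\begin{proof}
We first enlarge the family $P_s$ to one parametrized by a neighborhood of $0$ in $U$.

For $G=G_2$, realize $U$ as the orthogonal complement of $\{B_0(x)\}$ among the Hermitian elements of $\mathfrak{so}(7,\C)$. It contains $J=\operatorname{diag}(1_3,-1_3,0)$. The stabilizer of $J$ is $SU(3)$, which preserves every $P_s$. Moreover, $\partial_sH_s|_{s=0}=\sqrt{2/3}\,\tau_2J$. For $G=Sp(2)$, realize $U$ as the traceless quaternionic Hermitian $2\times2$ matrices, and take $J$ as in Remark~\ref{rem-sp2}.

In both cases, $G$ is transitive on the spheres of $U$. For $a=s\,hJh^{-1}$, with $s\ge0$ and $h\in G$, we may therefore define
\[
P_a(x,\tau)=P_s(\operatorname{Ad}(h)^{-1}x,\tau).
\]
The map $a\mapsto P_a$ is continuous and equivariant. The formulas for the derivatives at $s=0$ show that
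\[
P_a=P_0+P'(a)+O(|a|^2),
\]
with $P'$ linear.

For small $(L,a)\in\mathfrak{so}(n+1,2)\oplus U$, the polynomial $P_a\circ e^{-L}$ is close to $P_0$, and it is null near $M_0\times\{\tau(t_0)\}$. It defines a normal graph $\phi_{L,a}$ over $M_0$. By Lemma~\ref{lem-D}(i), this graph is Lie equivalent to $M_s$, and so it is proper Dupin. The graph function depends smoothly on the polynomial. Hence
\[
\Theta(L,a):=\pi_{\mathcal H}\,\phi_{L,a}
\]
is continuous, and it is differentiable at the origin. By Lemma~\ref{lem-unique}, the equivariant map $d\Theta_0$ sends $(L,a)$ to the corresponding first variation of the graph function.

We claim that $d\Theta_0$ is surjective. By~\eqref{eq-along}, the first variation given by $L$ is, up to sign,
\[
p\longmapsto\bigl\la L\bigl(p,\tau(t_0)\bigr),\bigl(\xi(p),\tau'(t_0)\bigr)\bigr\ra.
\]
Consider the decomposition
\[
\mathfrak{so}(n+1,2)=\mathfrak{so}(2)\oplus(\g\otimes\R^2)\oplus\g\oplus\g'.
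\]
\begin{itemize}
\item The summand $\mathfrak{so}(2)$ gives the constant functions.
\item The summand $\g\otimes\R^2$ gives the functions $\la w,p\ra+\la w',\xi(p)\ra$, with $w,w'\in\g$. These are the matrix coefficients of $\g$ for two independent vectors, so they form two copies of $\g$.
\item The summand $\g'$ gives a copy of $\g'$, since $SO(n+1)$ does not preserve $M_0$.
\item The space $U$ gives a copy of $U$. Indeed, by condition (c) of Proposition~\ref{prop-criterion}, the points where $M_s$ meets the normal circle $x(\varphi)$ move with unit speed.
\end{itemize}
By Lemma~\ref{lem-kernel}, these submodules exhaust $\mathcal H$. This proves the claim.

Restrict $\Theta$ to a complement of $\ker d\Theta_0$. By Brouwer's degree theory, the image of every neighborhood of the origin contains a neighborhood of $0$ in $\mathcal H$.

Now let $\phi$ be small in $C^3$, with proper Dupin graph. Then $\pi_{\mathcal H}\phi=\Theta(L,a)$ for some small $(L,a)$, and Lemma~\ref{lem-unique} gives $\phi=\phi_{L,a}$. Hence the graph of $\phi$ is Lie equivalent to some $M_s$ with $s\ge0$.
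\end{proof}

\end{document}
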